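\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\AC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\RFN}{\mathsf{RFN}_{\Pi^1_1}}
\newcommand{\True}{\mathsf{True}_{\Pi^1_1}}
\newcommand{\Prov}{\mathsf{Pr}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{An incompleteness theorem via Mirimanoff's paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walsh proved that a $\Sigma^1_1$-definable extension of $\AC$ cannot both be $\Pi^1_1$-sound and prove that it is. We give a direct proof, a few lines long, modeled on Mirimanoff's paradox of the set of all grounded sets. It uses no ordinal analysis, no $\Sigma^1_1$-bounding, no fixed point lemma, and neither of G\"odel's incompleteness theorems. The same argument rules out infinite descending sequences of such theories, even over $\ACA$.
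\end{abstract}

\maketitle

\section{Introduction}

This note brings together G\"odel's second incompleteness theorem and an old paradox of set theory. G\"odel's theorem can be read as saying that a sufficiently strong $\Sigma^0_1$-definable theory, if $\Pi^0_1$-sound, cannot prove that it is $\Pi^0_1$-sound. The paradox is Mirimanoff's \cite{mirimanoff}. Call a set $x_0$ \emph{grounded} if there is no infinite chain $x_0\ni x_1\ni x_2\ni\cdots$. The set $M$ of all grounded sets is grounded, because its members are. Hence $M\ni M\ni M\ni\cdots$, and $M$ is not grounded after all.

We will turn this paradox into a proof of Walsh's analogue of G\"odel's theorem for second-order arithmetic \cite[Theorem 1.3]{walsh}. In its statement, the $\Pi^1_1$-soundness of $T$ is expressed by the sentence:
$$\RFN(T):=\forall\varphi\in\Pi^1_1\big(\Prov_T(\varphi)\to\True(\varphi)\big).$$

\begin{theorem}[Walsh]\label{main}
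Let $T$ be a $\Sigma^1_1$-definable theory that extends $\AC$ and is $\Pi^1_1$-sound. Then $T\nvdash\RFN(T)$.
\end{theorem}

The whole argument fits in a paragraph. Regard each number as the $\Sigma^1_1$ set of numbers that it indexes, so that it makes sense to ask whether a number is grounded. Groundedness is then a $\Pi^1_1$ property. The numbers that $T$ \emph{proves} to be grounded form a $\Sigma^1_1$ set; let $m$ be an index for it. If $T$ proves $\RFN(T)$, then $T$ proves that all members of $m$ are grounded, and hence that $m$ is grounded. This makes $m$ a member of $m$. So $m$ is not grounded, and $T$ has proved a false $\Pi^1_1$ sentence.

An infinite chain refutes groundedness just as well as a loop does, so we also obtain Walsh's stronger result \cite[Theorem 1.4]{walsh}:

\begin{theorem}[Walsh]\label{stronger}
Let $T_0,T_1,\dots$ be $\Sigma^1_1$-definable theories that extend $\AC$ and are $\Pi^1_1$-sound. Then $T_n\nvdash\RFN(T_{n+1})$ for some $n$.
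\end{theorem}

There are two earlier proofs of Theorem \ref{main} to compare with. Walsh's own constructs a special $\Sigma^1_1$ presentation of the proof-theoretic ordinal of $T$. It rests on Spector's $\Sigma^1_1$-bounding theorem and on Rathjen's formalized version of it, and it needs infinitary derivations to free these results from diagonalization. The shortest proof that we know of in the literature is due to a referee of Towsner and Walsh \cite{towsner-walsh}; Suzuki and Yokoyama \cite[\S 2]{suzuki-yokoyama} present it in general form. One takes a finite fragment of $T$ that proves $\RFN(T)$ and adjoins the true $\Sigma^1_1$ statement that this fragment is part of $T$. One shows that the resulting theory is consistent, repeats that argument inside the theory, and invokes G\"odel's second incompleteness theorem. That proof therefore depends on the fixed point lemma and the derivability conditions. Ours needs no auxiliary theory and no prior incompleteness or boundedness theorem, and it never manipulates proofs inside a theory. It also retains two features of Walsh's proof that the reduction gives up: it constructs no self-referential sentence, and it yields Theorem \ref{stronger}.

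The idea of using groundedness in place of a diagonal argument is not ours. Mirimanoff's reasoning reappears in Zwicker's hypergame paradox \cite{zwicker}, and Bernardi and D'Agostino \cite{bernardi} developed it into a proof schema. They applied it to the founded elements of a recursively enumerable relation and to the construction of an undecidable formula. What we add is the observation that, for the $\Sigma^1_1$ membership relation, $\Pi^1_1$-reflection is just what a theory needs in order to fall into the paradox.

The paper is arranged as follows. In \S\ref{prelims} we fix notation for provability and truth. In \S\ref{main-section} we prove Theorems \ref{main} and \ref{stronger}. In \S\ref{choice} we observe that the same proofs work for extensions of $\ACA$, and in \S\ref{open} we pose a question.

\section{Preliminaries}\label{prelims}

Our theories are in the language of second-order arithmetic, and ``true'' means true in $\big(\mathbb{N},\mathcal{P}(\mathbb{N})\big)$. A theory is \emph{$\Pi^1_1$-sound} if every $\Pi^1_1$ sentence that it proves is true. We write $(Y)_n$ for the $n$th column of the set $Y$. The theory $\AC$ consists of $\ACA$ and the schema
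$$\forall n\,\exists X\,\varphi(n,X)\to\exists Y\,\forall n\,\varphi\big(n,(Y)_n\big)$$
for $\Sigma^1_1$ formulas $\varphi$ not containing $Y$; see \cite{simpson}. All of its theorems are true. We identify numbers with their numerals, and $\gn{\varphi(\dot x)}$ denotes the code of the result of substituting the numeral for $x$ into $\varphi$.

We need one standard fact about each of the two predicates occurring in $\RFN(T)$.

\subsection{Provability}

A $\Sigma^1_1$-definable theory $T$ is given by a formula $\exists X\,\tau(a,X)$ that defines its set of axioms, where $\tau$ is arithmetic and has no further free variables. Any such definition is allowed. Provability is expressed by:
$$\Prov_T(y):=\exists p\,\big(\mathsf{Prf}(p,y)\wedge\forall a\in\mathsf{Ax}(p)\,\exists X\,\tau(a,X)\big),$$
where $\mathsf{Prf}(p,y)$ says that $p$ is a derivation of $y$ from the finite set $\mathsf{Ax}(p)$ of premises. By choice, $\AC$ proves that $\Prov_T(y)$ is equivalent to the $\Sigma^1_1$ formula:
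$$\Prov^*_T(y):=\exists Y\,\exists p\,\big(\mathsf{Prf}(p,y)\wedge\forall a\in\mathsf{Ax}(p)\;\tau(a,(Y)_a)\big).$$
In particular, $\Prov^*_T(\gn\varphi)$ is true just in case $T\vdash\varphi$.

\subsection{Truth}

As usual, $\True$ is a $\Pi^1_1$ formula such that, for every $\Pi^1_1$ formula $\varphi(x)$ with only $x$ free:
\begin{equation}\label{tarski}
\ACA\vdash\forall x\big(\True(\gn{\varphi(\dot x)})\leftrightarrow\varphi(x)\big).
\end{equation}
Its negation gives the usual indexing of the $\Sigma^1_1$ sets. Let $\mathsf{sub}$ be the primitive recursive substitution function, so that $\mathsf{sub}(\gn{\varphi},x)=\gn{\varphi(\dot x)}$. Write $\neg\True(\mathsf{sub}(e,x))$ in the form $\exists X\,\theta(x,e,X)$ with $\theta$ arithmetic, and abbreviate this formula as $x\in W_e$. Then every $\Sigma^1_1$ formula $\sigma(x)$ with only $x$ free has an \emph{index}, that is, a number $e$ such that:
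\begin{equation}\label{index}
\ACA\vdash\forall x\big(x\in W_e\leftrightarrow\sigma(x)\big).
\end{equation}
Indeed, by (\ref{tarski}) we may take $e$ to be the code of the $\Pi^1_1$ form of $\neg\sigma(x)$. The notation $x\in W_e$ is only an abbreviation; no theory is required to prove that $W_e$ exists as a set.

\section{The Main Theorems}\label{main-section}

Both theorems depend on a single definition, which mentions no theory.

\begin{definition}
A \emph{descent from $e$} is a function $f\colon\mathbb{N}\to\mathbb{N}$ such that $f(0)=e$ and $f(n+1)\in W_{f(n)}$ for all $n$, together with a sequence of witnesses to these memberships. Formally, it is a set coding a pair $(f,Y)$ such that:
$$f(0)=e\;\wedge\;\forall n\;\theta\big(f(n+1),f(n),(Y)_n\big).$$
We call $e$ \emph{grounded}, and write $\Gr(e)$, if there is no descent from $e$.
\end{definition}

\begin{remark}
Being a descent from $e$ is an arithmetic condition, so $\Gr$ is a $\Pi^1_1$ formula.
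\end{remark}

\subsection{The key lemma}

The role of Mirimanoff's set is played by the set of provably grounded numbers.

\begin{lemma}\label{key}
For every $\Sigma^1_1$-definable theory $T$ there is a number $m$ such that:
\begin{enumerate}
\item[(a)] for every number $e$, $e\in W_m$ is true if and only if $T\vdash\Gr(e)$;
\item[(b)] $\AC\vdash\RFN(T)\to\Gr(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be an index of the $\Sigma^1_1$ formula $\Prov^*_T(\gn{\Gr(\dot x)})$. Then (a) holds by (\ref{index}).

For (b), work in $\AC$ and assume $\RFN(T)$. Suppose that $(f,Y)$ is a descent from $m$, and let $x=f(1)$. Since $x\in W_m$, we have $\Prov^*_T(\gn{\Gr(\dot x)})$, and so $\Prov_T(\gn{\Gr(\dot x)})$. By $\RFN(T)$ and (\ref{tarski}), $x$ is grounded. But deleting the first term of $f$ and the first column of $Y$ leaves a descent from $x$, a contradiction.
\end{proof}

\subsection{An incompleteness theorem}

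We can now prove Theorem \ref{main}, which we restate in contrapositive form.

\begin{theorem}\label{main-new}
Let $T$ be a $\Sigma^1_1$-definable theory that extends $\AC$. If $T\vdash\RFN(T)$, then $T$ proves a false $\Pi^1_1$ sentence.
\end{theorem}

\begin{proof}
Take $m$ as in Lemma \ref{key}. By (b), $T\vdash\Gr(m)$. So $m\in W_m$ by (a). The constant sequence $m,m,m,\dots$, with the same witness at every step, is then a descent from $m$. Thus $\Gr(m)$ is false.
\end{proof}

\subsection{Well-foundedness}

Theorem \ref{stronger} follows from the lemma in the same way.

\begin{theorem}\label{stronger-new}
Let $T_0,T_1,\dots$ be $\Sigma^1_1$-definable theories that extend $\AC$. If $T_n\vdash\RFN(T_{n+1})$ for every $n$, then $T_0$ proves a false $\Pi^1_1$ sentence.
\end{theorem}

\begin{proof}
Let $m_n$ be the number that Lemma \ref{key} provides for $T_n$. By (b), $T_n\vdash\Gr(m_{n+1})$ for every $n$. So $m_{n+1}\in W_{m_n}$ by (a). Choosing a witness for each step makes $m_1,m_2,m_3,\dots$ a descent from $m_1$. Thus $\Gr(m_1)$, which is a theorem of $T_0$, is false.
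\end{proof}

\begin{remark}
No fixed point was taken above: the formula $\Gr$ is written down first, and $m$ is then read off from $\Gr$ and the definition of $T$. The loop $m\in W_m$ arises only as a consequence of the hypothesis $T\vdash\RFN(T)$. One could also prove Theorem \ref{main-new} by following Russell instead of Mirimanoff, with $x\notin W_x$ in place of $\Gr(x)$. But then $m\notin W_m$ would assert its own unprovability, so this would be G\"odel's self-referential argument again. The proof of Theorem \ref{stronger-new} would also be lost, since an infinite chain need not contain a loop.
\end{remark}

\section{Avoiding Choice}\label{choice}

Walsh asked whether $\AC$ can be weakened to $\ACA$ in Theorem \ref{main} \cite[Question 5.3]{walsh}. Suzuki and Yokoyama \cite[\S 2]{suzuki-yokoyama} note that the reduction to G\"odel's theorem works over $\ACA$. Our proof does too, and for sequences as well as for single theories.

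\begin{theorem}\label{aca}
Theorems \ref{main} and \ref{stronger} hold with $\ACA$ in place of $\AC$.
\end{theorem}

\begin{proof}
The formal argument for Lemma \ref{key}(b) uses (\ref{tarski}), (\ref{index}), the existence of the tail of a descent, and the implication $\Prov^*_T(y)\to\Prov_T(y)$. All four are available in $\ACA$; the last requires only that the columns of a set exist. So (b) holds with $\ACA$ in place of $\AC$. The proofs of Theorems \ref{main-new} and \ref{stronger-new} use the strength of the theories only to apply (b).
\end{proof}

The device of replacing a formula by a $\Sigma^1_1$ equivalent that implies it provably in $\ACA$ is used for a similar purpose in an argument of Pakhomov presented in \cite[\S 3.2]{characterizations}. For $\Sigma^0_1$-definable theories, the statement about sequences in Theorem \ref{aca} is due to Pakhomov and Walsh \cite{pakhomov-walsh}, who derived it from G\"odel's second incompleteness theorem.

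\section{Open problems}\label{open}

Towsner and Walsh \cite{towsner-walsh} proved a dual of Theorem \ref{main}: a $\Pi^1_1$-definable extension of $\mathsf{ATR}_0$ that is $\Sigma^1_1$-sound cannot prove that it is $\Sigma^1_1$-sound. Our argument does not dualize as it stands. For the $\Pi^1_1$ membership relation, the definition of groundedness is $\Pi^1_2$, so $\Sigma^1_1$-reflection does not apply to it.

\begin{question}
Is there a $\Sigma^1_1$ substitute for groundedness that gives an equally direct proof of the dual theorem, again without constructing a self-referential sentence?
\end{question}

\begin{thebibliography}{9}

\bibitem{bernardi}
C.~Bernardi and G.~D'Agostino.
\newblock Translating the hypergame paradox: remarks on the set of founded elements of a relation.
\newblock \emph{Journal of Philosophical Logic}, 25:545--557, 1996.

\bibitem{mirimanoff}
D.~Mirimanoff.
\newblock Les antinomies de Russell et de Burali-Forti et le probl\`eme fondamental de la th\'eorie des ensembles.
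\newblock \emph{L'Enseignement Math\'ematique}, 19:37--52, 1917.

\bibitem{pakhomov-walsh}
F.~Pakhomov and J.~Walsh.
\newblock Reflection ranks and ordinal analysis.
\newblock \emph{Journal of Symbolic Logic}, 86, 2021. arXiv:1805.02095.

\bibitem{simpson}
S.~G. Simpson.
\newblock \emph{Subsystems of Second Order Arithmetic}.
\newblock Cambridge University Press, second edition, 2009.

\bibitem{suzuki-yokoyama}
Y.~Suzuki and K.~Yokoyama.
\newblock On some generalizations of G\"odel's second incompleteness theorem.
\newblock arXiv:2606.29802, 2026.

\bibitem{towsner-walsh}
H.~Towsner and J.~Walsh.
\newblock A classification of incompleteness statements.
\newblock arXiv:2409.05973, 2024.

\bibitem{characterizations}
J.~Walsh.
\newblock Characterizations of ordinal analysis.
\newblock \emph{Annals of Pure and Applied Logic}, 174, 2023. arXiv:2209.09765.

\bibitem{walsh}
J.~Walsh.
\newblock An incompleteness theorem via ordinal analysis.
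\newblock \emph{Journal of Symbolic Logic}, 89, 2024. arXiv:2109.09678.

\bibitem{zwicker}
W.~S. Zwicker.
\newblock Playing games with games: the hypergame paradox.
\newblock \emph{American Mathematical Monthly}, 94:507--514, 1987.

\end{thebibliography}

\end{document}
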